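\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\rnni}{\mathrm{RNNI}}
\newcommand{\nni}{\mathrm{NNI}}
\newcommand{\findpath}{\textsc{FindPath}}
\newcommand{\matchranks}{\textsc{MatchRanks}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\decprob}[1]{\rnni(#1)\text{-}\mathrm{SP}}
\renewcommand{\O}{\mathcal O}

\title[$\rnni$ distances for all weights]{The complexity of ranked nearest neighbour interchange distances for all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two ranked phylogenetic trees can be compared by counting the nearest neighbour interchanges and rank moves needed to turn one into the other.
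Collienne and Gavryushkin gave a quadratic algorithm for the case where both moves have weight one.
They asked for which weights $\rho$ of the rank move the problem remains tractable, and for which weights shortest paths preserve shared clusters.

We answer both questions for all $\rho \geq 0$.
For $\rho = 1$ the distance, together with a compact description of a shortest path, can be computed in $\O(n \log n)$ time for trees with $n$ leaves.
For every other $\rho$ the shortest path problem is $\np$-hard, and there are two trees between which every shortest path loses a shared cluster.
\end{abstract}

\maketitle

A tree rearrangement operation turns the set of phylogenetic trees into a graph, and the distance in this graph measures how much two evolutionary histories disagree.
For the nearest neighbour interchange ($\nni$) on unranked trees this distance has two drawbacks.
It is $\np$-hard to compute \cite{DasGupta}, and shortest paths may have to dismantle a cluster on which their endpoints agree \cite{LTZ}.
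Trees inferred under a molecular clock carry more information, since their internal nodes are ordered in time.
For these ranked trees, Gavryushkin, Whidden, and Matsen \cite{GWM} introduced the $\rnni$ graph, which combines $\nni$ moves with rank moves.

Collienne and Gavryushkin \cite{CG} proved that their algorithm $\findpath$ finds shortest paths in $\rnni$ in $\O(n^2)$ time.
They also considered the graph $\rnni(\rho)$, in which a rank move has weight $\rho$.
They observed that the case $\rho = 0$ is $\np$-hard and that $\findpath$ fails for $\rho \neq 1$, and asked for the complexity as a function of $\rho$ \cite[Problem~1]{CG}.
They further asked for which $\rho$ shared clusters are preserved.
Collienne, Elmes, Fischer, Bryant, and Gavryushkin \cite{DCT} established this cluster property for $\rho = 1$, and computed the distance in $\O(n \sqrt{\log n})$ time when both trees are caterpillars.
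To our knowledge, no subquadratic algorithm for general trees has been given, and both questions have remained open for every $\rho \notin \{0, 1\}$.

In this paper we show that $\rho = 1$ is the only weight that avoids either drawback of $\nni$.
For this weight we compute the distance between arbitrary trees, and any requested tree on a shortest path, in $\O(n \log n)$ time (Theorem~\ref{thm:fast}).
For every fixed $\rho \neq 1$, however close to $1$, the shortest path problem is $\np$-hard (Theorem~\ref{thm:hard}) and the cluster property fails (Theorem~\ref{thm:cluster}).

Our starting point is that ranked trees are maximal chains in the partition lattice, a connection noted in \cite{DCT}.
Abels \cite{Abels} expressed the distance between maximal chains of a semimodular lattice through their Jordan--H\"older permutation, and Herscovici \cite{Herscovici} studied the shortest paths.
Theorem~\ref{thm:fast} comes from evaluating Abels' formula with the dynamic trees of Sleator and Tarjan \cite{ST}.
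The hardness proof prescribes the orientations of some triples in a pseudoline arrangement.
Related completion problems are known to be hard \cite{Knuth, Baier, BSS}, but we need disjoint triples and fixed boundary orders, so we give a direct reduction.
For $\rho < 1$, our counterexample to the cluster property develops the idea of Li, Tromp, and Zhang \cite{LTZ} of merging subtrees in order to sort them together.

\section{Definitions and background results}

A \emph{tree} is a rooted binary tree with $n$ labelled leaves whose internal nodes have distinct \emph{ranks} $1, \ldots, n-1$, increasing towards the root.
The \emph{cluster} of an internal node is the set of leaves below it.
Cutting a tree just above rank $i$ gives a partition $P_i$ of the leaves, and we identify the tree with the chain $P_0, \ldots, P_{n-1}$.
Thus the node of rank $i$ merges two blocks of $P_{i-1}$.
We write $P \leq Q$ if $P$ refines $Q$, and $P \vee Q$ for the finest common coarsening.

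Two trees are connected by a \emph{move} if their chains differ in exactly one partition $P_i$.
It is an \emph{$\nni$ move} if $P_{i+1}$ arises from $P_{i-1}$ by merging three blocks into one, and a \emph{rank move} if it arises by merging two disjoint pairs of blocks.
These are the moves of \cite{CG}.
An $\nni$ move replaces exactly one cluster, and a rank move keeps all clusters.
In the graph $\rnni(\rho)$ an $\nni$ move has weight $1$ and a rank move has weight $\rho$, and a \emph{shortest path} is a path of minimum weight.
We write $d(T,R)$ for the distance in $\rnni = \rnni(1)$.
For each fixed real $\rho \geq 0$ we study the following problem.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
$\decprob{\rho}$\\
INSTANCE: Trees $T$ and $R$ with the same $n$ leaves\\
FIND: A shortest path from $T$ to $R$ in $\rnni(\rho)$
}}
\medskip

It is convenient to describe trees by \emph{links}, that is, by edges of an auxiliary multigraph whose vertices are the leaves.
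Let $G$ be a spanning tree made of links and let $\sigma$ be an ordering of its links, which we always read from bottom to top.
The components formed by the lowest $i$ links give a partition $P_i$, and these partitions form a tree $T_\sigma$.
Every tree arises in this way: for each internal node, link a leaf below one child to a leaf below the other.
Exchanging two consecutive links $e$ and $f$ of $\sigma$ is a move, and
\begin{equation}\label{eq:type}
\text{it is an $\nni$ move if and only if all links between $e$ and $f$ in $G$ are below them in $\sigma$.}
\end{equation}
Indeed, this is the condition for $e$ and $f$ to touch a common block.

Fix a target tree $R$ with chain $Q_0, \ldots, Q_{n-1}$ and links $b_1, \ldots, b_{n-1}$.
For a tree $T$ with chain $P_0, \ldots, P_{n-1}$ and links $a_1, \ldots, a_{n-1}$, put
\[
\lambda_T(i) = \min \{ j : P_i \leq P_{i-1} \vee Q_j \}.
\]
Equivalently, $\lambda_T(i)$ is the least $j$ for which the ends of $a_i$ are connected by $a_1, \ldots, a_{i-1}$ and $b_1, \ldots, b_j$.
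We write $\inv$ for the number of inversions of a permutation.
The next proposition is the partition lattice case of the result of Abels \cite{Abels}.
We include a proof because our algorithm uses its details.

\begin{proposition}\label{prop:formula}
The map $\lambda_T$ is a permutation and $d(T,R) = \inv(\lambda_T)$.
If $T$ and $T'$ differ in $P_i$ only, then $\lambda_T$ and $\lambda_{T'}$ are equal or differ by exchanging entries $i$ and $i+1$, and at most one of them satisfies $\lambda(i) < \lambda(i+1)$.
\end{proposition}

\begin{proof}
Write $\lambda = \lambda_T$.
Let $L_k$ be the list $b_1, \ldots, b_k$ followed by the links $a_i$ with $\lambda(i) > k$, in increasing order of $i$.
It is obtained by scanning $b_1, \ldots, b_k, a_1, \ldots, a_{n-1}$ and discarding every link whose ends are already connected, so it is a spanning tree.
Hence exactly $n-1-k$ values of $\lambda$ exceed $k$, for each $k$, and $\lambda$ is a permutation.

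Let $\lambda(i) = k$.
Then $L_k$ arises from $L_{k-1}$ by deleting $a_i$ and inserting $b_k$.
The ends of $a_i$ are connected by the links kept before $a_i$ is scanned, and $L_{k-1}$ is acyclic.
Therefore
\begin{equation}\label{eq:cycle}
\text{the cycle in $L_{k-1} + b_k$ consists of $b_k$, $a_i$, and links below $a_i$ in $L_{k-1}$.}
\end{equation}
So replacing $a_i$ by $b_k$ in $L_{k-1}$ does not change the tree described by the list.
Moving $b_k$ down to position $k$ then gives $L_k$ and takes
\[
c_k = |\{ i' < i : \lambda(i') > k \}|
\]
moves.
Since $L_0$ describes $T$ and $L_{n-1}$ describes $R$, we get $d(T,R) \leq \sum_k c_k = \inv(\lambda)$.

Now let $T'$ have $P_i' \neq P_i$ and agree with $T$ elsewhere.
The permutations $\lambda_T$ and $\lambda_{T'}$ agree outside $\{i, i+1\}$, so they are equal or differ by an exchange.
Thus a move changes $\inv(\lambda)$ by at most one.
As $\lambda_R$ is the identity, $d(T,R) \geq \inv(\lambda_T)$.
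Finally, suppose that both permutations have $j = \lambda(i) < \lambda(i+1)$.
Then $P_{i+1} = P_i \vee P_i' \leq P_{i-1} \vee Q_j \leq P_i \vee Q_j$, which gives the contradiction $\lambda(i+1) \leq j$.
\end{proof}

If $P_h = Q_h$, then $\lambda_T$ maps $\{1, \ldots, h\}$ to itself.
So if $T$ and $R$ have the same partitions at the ranks $0 = h_0 < h_1 < \dots < h_r = n-1$, then
\begin{equation}\label{eq:local}
d(T,R) \leq \sum_{j=1}^{r} \binom{h_j - h_{j-1}}{2}.
\end{equation}

Given two orderings $\sigma$ and $\tau$ of a set, call a pair \emph{inverted} if they order it differently.
A \emph{sweep} from $\sigma$ to $\tau$ is a sequence of exchanges of consecutive elements in which every inverted pair is exchanged once and no other pair is exchanged.
The following fact is in the spirit of \cite{Herscovici}.

\begin{proposition}\label{prop:sweep}
Let $\sigma$ and $\tau$ be orderings of the links of one spanning tree, with $I$ inverted pairs.
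Then $d(T_\sigma, T_\tau) = I$, and the paths from $T_\sigma$ to $T_\tau$ with $I$ moves are exactly those given by sweeps.
\end{proposition}

\begin{proof}
Take $R = T_\tau$.
As the links contain no cycle, $\lambda_{T_\sigma}(i)$ is the position in $\tau$ of the $i$th link of $\sigma$.
This gives the distance.
The first move of a path with $I$ moves must remove an inversion, at positions $i, i+1$ say.
Exchanging the links in these positions of $\sigma$ also removes this inversion.
By the last claim of Proposition~\ref{prop:formula} the two resulting trees coincide, and we conclude by induction on $I$.
\end{proof}

\section{$\matchranks$ algorithm}

In this section we compute $\lambda_T$ without following a path from $T$ to $R$.
Trees are given by child pointers and ranks, so the input has size $\O(n)$ and links can be chosen in linear time.

\begin{algorithm}[H]
\caption{$\matchranks(T,R)$}
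\begin{algorithmic}[1]
\STATE choose links $a_1, \ldots, a_{n-1}$ for $T$ and $b_1, \ldots, b_{n-1}$ for $R$
\STATE $H := \{a_1, \ldots, a_{n-1}\}$, where $a_i$ has key $i$
\FOR{$k = 1, \ldots, n-1$}
  \STATE find the link $a_i$ of largest key on the path in $H$ between the ends of $b_k$
  \STATE $\lambda(i) := k$
  \STATE delete $a_i$ from $H$ and insert $b_k$ with key $0$
\ENDFOR
\RETURN $\lambda$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fast}
The distance $d(T,R)$ and an $\O(n)$-word description of a shortest path in $\rnni$ can be computed in $\O(n \log n)$ time.
For any given $s \leq d(T,R)$, the tree reached after $s$ moves of this path can be computed within the same bound.
\end{theorem}

\begin{proof}
By \eqref{eq:cycle} and induction, $H$ consists of the links of $L_k$ after iteration $k$, and the algorithm returns $\lambda_T$.
Dynamic trees \cite{ST} support the insertion and deletion of an edge of a forest, and the search for the largest key on a path, in $\O(\log n)$ time each.
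So $\matchranks$ takes $\O(n \log n)$ time.
Merge sort then finds all numbers $c_k$, and hence their sum $d(T,R)$, in $\O(n \log n)$ time.

The links, $\lambda_T$, and the $c_k$ describe the path in the proof of Proposition~\ref{prop:formula}, which is the path of $\findpath$.
Given $s$, find $k$ with $0 \leq s' \leq c_k$, where $s' = s - c_1 - \dots - c_{k-1}$.
Write down $L_{k-1}$, replace the link $a_i$ with $\lambda_T(i) = k$ by $b_k$, and move $b_k$ down $s'$ places.
A union--find structure converts this list into a tree.
\end{proof}

The $\Omega(n^2)$ lower bound in \cite{CG} concerns writing out all moves, which Theorem~\ref{thm:fast} avoids.

The theorem extends to the space of discrete coalescent trees \cite{DCT}.
There, internal nodes have distinct integer times in $\{1, \ldots, m\}$, the $\nni$ and rank moves act on nodes with consecutive times, and a further move shifts a node to an adjacent unoccupied time.
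The algorithm in \cite{DCT} takes $\O(mn)$ time.

\begin{corollary}
Let two discrete coalescent trees have node times $t_1 < \dots < t_{n-1}$ and $t'_1 < \dots < t'_{n-1}$, and let $\lambda$ be the permutation of their underlying ranked trees.
Their distance is
\[
\inv(\lambda) + \sum_{i=1}^{n-1} \bigl| (t_i - i) - (t'_{\lambda(i)} - \lambda(i)) \bigr|,
\]
and can be computed with $\O(n \log n)$ arithmetic operations, whatever the value of $m$.
\end{corollary}

\begin{proof}
Fill the unoccupied times of each tree with the same caterpillar on new leaves, and join the two parts under a new root.
The required distance is the $\rnni$ distance between these extended trees \cite[Theorem~1]{DCT}.
The two parts have disjoint leaf sets, so the permutation of the extended trees matches the old nodes according to $\lambda$, the caterpillar nodes in order, and the roots with each other.
The $i$th old node has $t_i - i$ caterpillar nodes below it, and its partner has $t'_{\lambda(i)} - \lambda(i)$.
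The absolute difference counts its inversions with caterpillar nodes.
\end{proof}

\section{$\decprob{\rho}$ is $\np$-hard unless $\rho = 1$}

The plan is to construct two trees and a lower bound on their weighted distance that only a sweep can attain.
A sweep will attain it exactly when certain triples of links are reversed in a prescribed way.
We first show that it is hard to decide whether such a sweep exists, using the following problem.
An order is said to \emph{reverse} a pair if it disagrees with $<$ on that pair.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{Nested Orders}\\
INSTANCE: A finite linearly ordered set $(V, <)$ and two sets $D_1, D_2$ of ordered pairs of distinct elements of $V$\\
QUESTION: Are there linear orders $<_1$ and $<_2$ on $V$ such that $u <_i v$ for all $(u,v) \in D_i$, and every pair reversed by $<_1$ is reversed by $<_2$?
}}
\medskip

\begin{proposition}\label{prop:nested}
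\textsc{Nested Orders} is $\np$-hard.
\end{proposition}

\begin{proof}
It is $\np$-complete to decide whether the vertex set $W$ of a loopless digraph can be split into two sets that induce acyclic subgraphs \cite{Bokal}.
Given such a digraph, let $V$ consist of consecutive quadruples $w^1 < w^2 < w^3 < w^4$, one for each $w \in W$.
Let $D_1$ contain $(w^4, w^1)$ and $(w^2, w^3)$ for each vertex $w$.
Let $D_2$ contain $(u^1, w^2)$ and $(u^3, w^4)$ for each arc $(u,w)$.

Suppose that $<_1, <_2$ is a solution.
Because of $D_1$, we cannot have both $w^1 <_1 w^2$ and $w^3 <_1 w^4$.
Hence $w^2 <_2 w^1$ or $w^4 <_2 w^3$.
Let $W_1$ be the set of vertices with $w^2 <_2 w^1$, and let $W_2 = W \setminus W_1$.
An arc $(u,w)$ within $W_1$ gives $u^1 <_2 w^2 <_2 w^1$, and an arc within $W_2$ gives $u^3 <_2 w^4 <_2 w^3$.
So both sets are acyclic.

Conversely, let $W_1, W_2$ be a split into acyclic sets, each listed in topological order.
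Let $<_1$ keep the quadruples in place, and order them internally as $w^2 w^3 w^4 w^1$ for $w \in W_1$ and as $w^4 w^1 w^2 w^3$ for $w \in W_2$.
Let $<_2$ be the concatenation
\[
(w^3)_{w \in W_1}, \quad (w^4 w^3)_{w \in W_2}, \quad (w^4)_{w \in W_1}, \quad
(w^1)_{w \in W_2}, \quad (w^2 w^1)_{w \in W_1}, \quad (w^2)_{w \in W_2}.
\]
These orders respect $D_1$ and $D_2$.
The order $<_1$ reverses only the pairs of a quadruple that contain $w^1$, if $w \in W_1$, or $w^4$, if $w \in W_2$.
All of these are reversed by $<_2$.
\end{proof}

Fix an instance of \textsc{Nested Orders}.
A \emph{constraint} is a triple $\alpha = (u,v,i)$ with $(u,v) \in D_i$, and it is \emph{reversing} if $v < u$.
Let $k \geq 1$ be the number of constraints.
We take a link $v$ for each $v \in V$, two links $\ell_1$ and $\ell_2$, and three links $x_\alpha, y_\alpha, \ell_\alpha$ for each constraint.
Their ends will be chosen later.
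We arrange them in the following lists.
\begin{itemize}
\item For $v \in V$, the list $Z_v$ consists of the $y_\alpha$ with $\alpha = (\cdot, v, \cdot)$, then $v$, then the $x_\alpha$ with $\alpha = (v, \cdot, \cdot)$.
\item For $i = 1, 2$, the list $\Lambda_i$ consists of the $\ell_\alpha$ with $\alpha = (\cdot, \cdot, i)$ reversing, then $\ell_i$, then the $\ell_\alpha$ with $\alpha = (\cdot, \cdot, i)$ not reversing.
\end{itemize}
Let $\sigma$ consist of the lists $Z_v$ in increasing order of $v$, followed by $\Lambda_1, \Lambda_2$.
Let $\tau$ consist of $\Lambda_1, \Lambda_2$, followed by the lists $Z_v$ in decreasing order of $v$.
The three links of a constraint are pairwise inverted.
A sweep from $\sigma$ to $\tau$ \emph{satisfies} $\alpha$ if, at the moment when $x_\alpha$ and $y_\alpha$ are exchanged, $\ell_\alpha$ is above them for reversing $\alpha$ and below them otherwise.

\begin{proposition}\label{prop:satisfy}
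The instance has a solution if and only if some sweep from $\sigma$ to $\tau$ satisfies all constraints.
\end{proposition}

\begin{proof}
Given a solution, move the lists as wholes in five stages.
Rearrange the $Z_v$ into the order $<_1$, pass $\Lambda_1$ down through all of them, rearrange them into $<_2$, pass $\Lambda_2$ down through all of them, and rearrange them into decreasing order.
In each rearrangement, exchange only the pairs on which the two orders differ.
The sets of reversed pairs are nested, so this is a sweep.
For $\alpha = (u,v,i)$, the lists $Z_u$ and $Z_v$ are exchanged before $\Lambda_i$ passes exactly when $<_i$ reverses $\{u,v\}$, that is, when $\alpha$ is reversing.
So all constraints are satisfied.

Conversely, take a sweep that satisfies all constraints.
The link $\ell_i$ passes each link of each $Z_v$ once, going down.
For two such links write $e <_i f$ if $\ell_i$ passes $f$ before it passes $e$.
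This is a linear order.
When two links are exchanged they are consecutive, so $\ell_i$ is above both or below both.
Hence, for $e$ below $f$ in $\sigma$,
\begin{equation}\label{eq:clock}
f <_i e \quad \text{if and only if $e$ and $f$ are exchanged while $\ell_i$ is above them.}
\end{equation}
Since $\ell_2$ is always above $\ell_1$, every pair of $V$ reversed by $<_1$ is reversed by $<_2$.

Let $\alpha = (u,v,i)$.
If $\alpha$ is reversing, then $y_\alpha$ is below $x_\alpha$ in $\sigma$, and at their exchange $\ell_i$ is above $\ell_\alpha$ and hence above them.
Otherwise $x_\alpha$ is below $y_\alpha$ in $\sigma$, and at their exchange $\ell_i$ is below $\ell_\alpha$ and hence below them.
In both cases \eqref{eq:clock} gives $x_\alpha <_i y_\alpha$.
Links of one list are never exchanged, so $u <_i x_\alpha <_i y_\alpha <_i v$.
Thus the restrictions of $<_1$ and $<_2$ to $V$ form a solution.
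\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $\rho \geq 0$ with $\rho \neq 1$, the problem $\decprob{\rho}$ is $\np$-hard.
Hence, unless $\mathbf{P} = \np$, it is solvable in polynomial time if and only if $\rho = 1$.
\end{theorem}

\begin{proof}
The case $\rho = 0$ follows from \cite{DasGupta}, as observed in \cite[Theorem~2]{CG}.
Let $\rho > 0$.
Let $s$ be the number of links constructed above and $I$ the number of inverted pairs.

We make these links into a forest.
The three links of each constraint form a component that is a path, and every other link is a component by itself.
It remains to choose the middle link of each path.
Write $\ell = \ell_\alpha$, and let $e$ be the lower and $f$ the upper of $x_\alpha, y_\alpha$ in $\sigma$.
A sweep reverses these three links in one of two ways:
\[
\text{(I)}\quad e f \ell \to f e \ell \to f \ell e \to \ell f e,
\qquad\qquad
\text{(II)}\quad e f \ell \to e \ell f \to \ell e f \to \ell f e.
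\]
It satisfies $\alpha$ by using (I) if $\alpha$ is reversing, and (II) otherwise.
By \eqref{eq:type}, the two exchanges involving the middle link are $\nni$ moves, and the third is an $\nni$ move exactly when the middle link is below the other two.
So with $\ell$ in the middle, (I) has two $\nni$ moves and (II) has three.
With $f$ in the middle, (I) has three and (II) has two.
Choose the middle link so that the satisfying way has two $\nni$ moves if $\rho < 1$, and three if $\rho > 1$.

Add $M = \lceil \rho \rceil I$ further single-link components, called the \emph{buffer}, and then \emph{connecting links} that complete the forest to a spanning tree.
Append the buffer and then the connecting links to both $\sigma$ and $\tau$, in the same order.
The trees $T = T_\sigma$ and $R = T_\tau$ are constructed in polynomial time.
The appended links take no part in any sweep.
By \eqref{eq:type}, every exchange between different components in a sweep is a rank move.

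Put $\nu^* = 2k$ if $\rho < 1$ and $\nu^* = 3k$ if $\rho > 1$.
Call a path from $T$ to $R$ \emph{tight} if it has $I$ moves, of which exactly $\nu^*$ are $\nni$ moves.
By Proposition~\ref{prop:sweep}, tight paths are precisely the sweeps that satisfy all constraints.
We claim that every path that is not tight has weight greater than
\[
\omega = \nu^* + \rho (I - \nu^*),
\]
the weight of a tight path.
Consider a path with $p$ moves, of which $\nu$ are $\nni$ moves.
By Proposition~\ref{prop:sweep}, $p \geq I$.

\smallskip
\noindent\textbf{Case 1.} $\rho < 1$.
In the component of a constraint, all three clusters of $R$ contain both ends of $\ell$.
The two clusters of $T$ created by $e$ and $f$ do not.
So $T$ has $2k$ clusters that are absent from $R$, and $\nu \geq 2k$.
The weight $\rho p + (1 - \rho) \nu$ is therefore at least $\omega$, with equality only for a tight path.

\smallskip
\noindent\textbf{Case 2.} $\rho > 1$.
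Assume that the weight is at most $\omega$.
Then $p \leq \omega \leq \rho I \leq M$.
Each move changes one partition, so for some $h$ with $s \leq h \leq s + M$ no move changes the partition at rank $h$.
Since $T$ and $R$ have the same lowest $h$ links, this partition is $Q_h$ throughout the path.
Each component of a constraint and each other one of the first $s$ links spans its own block of $Q_h$.

Let $b_1, \ldots, b_{n-1}$ be the list $\tau$.
In each tree $S$ on the path, label the node of rank $i$ by the link $b_{\lambda_S(i)}$.
The nodes of rank at most $h$ receive the labels $b_1, \ldots, b_h$.
Moreover, each of them lies in the same block of $Q_h$ as its label.
To see this, let $a_1, \ldots, a_{n-1}$ be links for $S$, let $i \leq h$, and put $j = \lambda_S(i)$.
By minimality of $j$, the link $b_j$ lies on a path between the ends of $a_i$ made of links among $a_1, \ldots, a_{i-1}, b_1, \ldots, b_j$, and none of these links leaves a block of $Q_h$.

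The list of labels starts as $\sigma$ and ends as $\tau$.
By Proposition~\ref{prop:formula}, a move either keeps this list or exchanges the labels of the two nodes it involves.
There are $I - 3k$ inverted pairs whose links belong to different components, and each must be exchanged by some move.
The two nodes of that move lie in different blocks of $Q_h$, so it is a rank move.
Hence $p - \nu \geq I - 3k$.
The weight $p + (\rho - 1)(p - \nu)$ is therefore at least $\omega$, with equality only for a tight path.

\smallskip
This proves the claim.
By Proposition~\ref{prop:satisfy}, a shortest path is tight if and only if the instance of \textsc{Nested Orders} has a solution.
Tightness is checked by counting moves, so no arithmetic with $\rho$ is needed, and Proposition~\ref{prop:nested} completes the proof.
\end{proof}

\section{For what $\rho$ are shared clusters preserved?}

We say that $\rnni(\rho)$ has the \emph{cluster property} if, for every number of leaves, a cluster shared by two trees is present in all trees on all shortest paths between them.
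This holds for $\rho = 1$ \cite[Theorem~2]{DCT}.
In particular, the tight paths above preserve shared clusters, so for $\rho > 0$ Theorem~\ref{thm:hard} remains true if only such paths are admitted.
Nevertheless, hardness and the failure of the cluster property occur for exactly the same weights.

\begin{theorem}\label{thm:cluster}
The graph $\rnni(\rho)$ has the cluster property if and only if $\rho = 1$.
For every other $\rho \geq 0$ there are two trees such that every shortest path between them loses a cluster that they share.
\end{theorem}

Most of the work concerns $0 < \rho < 1$, and we prepare for this case first.
Logarithms are to base two.

Let $\pi$ be a permutation of $\{1, \ldots, m\}$.
A \emph{$\pi$-instance} is built from disjoint stars of links, one for each of $\kappa$ \emph{colours}, and $\kappa - 1$ connecting links that join their centres into a spanning tree.
The $N$ coloured links are divided into lists $B_1, \ldots, B_m$, called \emph{runs}.
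The ordering $\sigma$ is $B_1, \ldots, B_m$ and the ordering $\tau$ is $B_{\pi(1)}, \ldots, B_{\pi(m)}$, both followed by the connecting links in the same order.
The leaves of each star form a cluster of both $T_\sigma$ and $T_\tau$.
A path between these trees is \emph{separated} if it preserves all $\kappa$ of these clusters.
The \emph{excess} of a path is its weight minus $\rho I$, where $I$ is the number of inverted pairs.

\begin{proposition}\label{prop:sort}
For $\rho < 1$, every $\pi$-instance has a path of excess at most $2N(\kappa + \lceil \log N \rceil)$.
\end{proposition}

\begin{proof}
Move the connecting links to the bottom at the start and back to the top at the end.
This takes at most $2 \kappa N$ moves.
In between, each coloured link attaches one leaf to the block containing all centres, and we sort these links recursively.

Consider a segment of $s$ consecutive links.
Let $U$ consist of the $\lceil s/2 \rceil$ links that come first in $\tau$, and let $U'$ be the rest.
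Let $b$ be the lowest link of $U'$, and $y$ its non-central end.
Replace every other link of $U'$ by the link from its non-central end to $y$, which does not change the tree.
Move $b$ to the top of the segment.
Then move $U$ below $U' \setminus \{b\}$, keeping the order within both sets.
Each of these last exchanges concerns an inverted pair, and is a rank move by \eqref{eq:type}.
Finally move $b$ down to just above $U$, restore the original links, and recurse on $U$ and $U'$.

The moves of $b$ number at most $2s$, which gives at most $2N \lceil \log N \rceil$ over the whole recursion.
The other exchanges use each inverted pair at most once, so their weight is at most $\rho I$.
\end{proof}

To bound the excess of a separated path from below, we give names to nodes.
Order the leaves of each star with the centre first.
A node whose cluster lies within a star merges two blocks.
We \emph{name} it by the link whose non-central end is the larger of the minima of these two blocks.
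Every coloured link names exactly one node, and the names are ordered by $\sigma$ in $T_\sigma$ and by $\tau$ in $T_\tau$.
A rank move keeps the name of each node.
An $\nni$ move on a separated path involves either two unnamed nodes or two nodes of one colour.
In the latter case it acts on three blocks, and the two names correspond to the two larger minima both before and after the move.
So each move changes the order of names by at most one exchange.

Let $\delta(e,f)$ be the number of times the names $e$ and $f$ are exchanged, minus one if the pair is inverted.
This is a non-negative even integer.
A separated path has at least $I + \sum \delta(e,f)$ moves, where the sum is over unordered pairs.
If $\nu$ of its moves are $\nni$ moves, then
\begin{equation}\label{eq:excess}
\text{excess} \geq \rho \sum \delta(e,f) + (1 - \rho) \nu.
\end{equation}

We also use the following bound \cite{STT, LTZ}: for an absolute constant $C$, at most $2^{C(n + r)}$ unranked trees lie within $r$ $\nni$ moves of a given unranked tree with $n$ leaves.

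\begin{proposition}\label{prop:random}
There is $\gamma > 0$ such that for all large $m$ some permutation $\pi$ has the following property.
In every $\pi$-instance, if a colour has exactly one link in each of at least $m/2$ runs and no other links, then every separated path makes at least $\gamma m \log m$ $\nni$ moves within this colour.
\end{proposition}

\begin{proof}
Let $J$ be the set of these runs.
The $\nni$ moves within the colour transform one unranked caterpillar into another.
The first attaches the leaves indexed by $J$ to the centre in increasing order, and the second in the order given by $\pi$.
For uniformly random $\pi$, the second is uniform among $|J|!$ different trees.
So the probability that fewer than $\gamma m \log m$ moves suffice for some $J$ is at most
\[
2^m \cdot 2^{C(m + 1 + \gamma m \log m)} / \lceil m/2 \rceil !.
\]
This is less than one for $\gamma = 1/(4C)$ and large $m$.
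\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
The case $\rho = 1$ is \cite[Theorem~2]{DCT}, and the case $\rho = 0$ is the counterexample for $\nni$ in \cite{LTZ}.

\smallskip
\noindent\textbf{Case 1.} $\rho > 1$.
Take two stars with $k$ links each and one link joining their centres.
In $\sigma$ the first star is below the second, in $\tau$ it is above, and the connecting link is on top in both.
Move the connecting link to the bottom, exchange the stars by $k^2$ $\nni$ moves, and move it back.
This path has weight at most $k^2 + 4k\rho$.

Now consider a path that preserves the cluster of the first star.
The sum of the ranks of the $k$ nodes within this cluster has to increase by $k^2$.
A rank move changes this sum by at most one, and an $\nni$ move that preserves the cluster does not change it.
So the path has weight at least $\rho k^2$, and it is not shortest when $k > 4\rho / (\rho - 1)$.

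\smallskip
\noindent\textbf{Case 2.} $0 < \rho < 1$.
Assume that every $\pi$-instance has a shortest path that is separated.
From such a path in a first instance we will construct a path in a second instance that is lighter than all separated ones.
Fix constants
\[
c = \frac{20}{\min(\rho, 1 - \rho)}, \qquad t = \lceil 4c \rceil, \qquad \text{and an integer } L \geq 2 \text{ with } (1 - \rho) \gamma L > 24ct.
\]
Let $m$ be large, take $\pi$ from Proposition~\ref{prop:random}, and put $K = \lceil \log m \rceil$.

\smallskip
\noindent 2.1. \emph{The first instance.}
Each run consists of $Kt$ links of colour $0$, followed by $t$ links of each of the colours $1, \ldots, K$.
Then $N = 2Ktm$, and $\kappa + \lceil \log N \rceil \leq 5K$ for large $m$.
Fix a separated shortest path.
By Proposition~\ref{prop:sort} its excess is at most $20 K^2 t m$, so \eqref{eq:excess} gives
\[
\nu + \sum \delta(e,f) \leq c K^2 t m.
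\]
Choose a colour $X \in \{1, \ldots, K\}$ and, in each run $B_i$, a link $f_i$ of colour $0$, all uniformly and independently.
Let $\nu_X$ be the number of $\nni$ moves within colour $X$, and put
\[
\Delta_1 = \nu_X + \sum_{\{e, e'\} \subseteq X} \delta(e, e'), \qquad
\Delta_2 = \sum_{e \in X} \sum_{i} \delta(e, f_i), \qquad
\Delta_3 = \sum_{i < j} \delta(f_i, f_j).
\]
Their expectations are at most $cK^2tm$ divided by $K$, $K^2 t$, and $K^2 t^2$, respectively.
By Markov's inequality we can fix a choice with
\begin{equation}\label{eq:markov}
\Delta_1 \leq 4cKtm, \qquad \Delta_2 \leq 4cm, \qquad \Delta_3 \leq 4cm.
\end{equation}

Call $i$ \emph{good} if some link of colour $X$ in $B_i$ is never exchanged with $f_i$, and fix one such link $e_i$.
Then $e_i$ is above $f_i$ throughout the path.
An index that is not good contributes at least $2t$ to $\Delta_2$.
So at most $2cm/t \leq m/2$ indices are not good.

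\smallskip
\noindent 2.2. \emph{The second instance.}
Its $i$th run consists of the $t$ links of colour $X$ in $B_i$ and, if $i$ is good, one link of each of $L$ new colours.
For good $i$, let $F_i$ be the set of non-central ends of these $L$ links.
By Proposition~\ref{prop:random} and \eqref{eq:excess}, every separated path in this instance has
\begin{equation}\label{eq:lower}
\text{excess} \geq (1 - \rho) \gamma L \, m \log m.
\end{equation}

\smallskip
\noindent 2.3. \emph{A lighter path.}
For each tree $S$ on the path from 2.1 we define a tree $\widehat S$ on the leaves of the second instance.
First merge all centres, using the connecting links in order.
Then go through the nodes of $S$ from bottom to top and replace each by a \emph{group} of merges.
\begin{itemize}
\item At the node named $f_i$, with $i$ good, merge the leaves of $F_i$ into one block by a fixed sequence of $L - 1$ merges.
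\item At the node named $e_i$, first merge $F_i$ with the block containing the non-central end of $e_i$. Then perform the merge that this node performs in $S$.
\item At any other node of colour $X$, perform the merge that it performs in $S$.
\item Ignore all remaining nodes.
\end{itemize}
Here a merge of $S$ is applied to the current blocks containing its two blocks.
The construction is valid because $f_i$ is below $e_i$.
The groups whose names belong to $B_i$ have total size equal to the length of the $i$th run of the second instance.

Consider the effect on $\widehat S$ of one move of $S$.
If it is an $\nni$ move within colour $X$, then the same three blocks and the same sets $F_i$ are merged by the two groups before and after the move.
These groups are consecutive and have at most four merges in total, so by \eqref{eq:local} at most six moves realise the change.
Any other move either leaves $\widehat S$ unchanged or exchanges two consecutive groups.
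These are never the groups of $e_i$ and $f_i$ for the same $i$, so they act on disjoint sets of blocks.
Groups of sizes $g$ and $g'$ can therefore be exchanged by $gg'$ rank moves.

We obtain a path through all the trees $\widehat S$.
Exchanging each inverted pair of groups once costs $\rho I'$, where $I'$ is the number of inverted pairs of the second instance.
The further exchanges are counted by $\delta$.
Groups of colour $X$ have size at most two and the others have size less than $L$, so the path has weight at most
\[
\rho I' + 6 \Delta_1 + 2L \Delta_2 + L^2 \Delta_3.
\]

It remains to connect its ends to the two trees of the second instance.
In either of those trees, move the $L$ connecting links to the bottom, using at most $L(t+L)m$ moves.
The result agrees with the corresponding $\widehat S$ up to rank $L$ and at the end of every run, where all centres and all leaves of the runs so far form one block.
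By \eqref{eq:local}, a further $m \binom{t+L}{2}$ moves suffice.
Together with \eqref{eq:markov}, this gives a path in the second instance of excess at most
\[
24ct \, m \log m + \O(m),
\]
where the implied constant depends only on $c$, $t$, and $L$.
By the choice of $L$, this is below the bound \eqref{eq:lower} for large $m$.
So no shortest path in the second instance is separated, contradicting our assumption.
\end{proof}

\section{Further open problems}

Theorems~\ref{thm:hard} and~\ref{thm:cluster} cover every weight, but some finer questions remain.

\begin{enumerate}
\item Can $d(T,R)$ be computed in $o(n \log n)$ time on a word RAM?
Applying Proposition~\ref{prop:sweep} to a star shows that the problem contains inversion counting, for which the best bound we know is $\O(n \sqrt{\log n})$ \cite{CP}.
Theorem~\ref{thm:fast} is within a factor $\sqrt{\log n}$ of this bound, and we have not closed the gap.

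\item For $\rho > 0$, a shortest path in $\rnni$ approximates a shortest path in $\rnni(\rho)$ within a factor $\max(\rho, 1/\rho)$.
Does $\decprob{\rho}$ have a polynomial-time approximation scheme for every fixed $\rho > 0$?

\item The trees in the proof of Theorem~\ref{thm:hard} have many cherries.
For $0 < \rho < 1$, is the problem still hard when both trees are caterpillars?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Abels}
H.~Abels, \emph{The gallery distance of flags}, Order \textbf{8} (1991), 77--92.

\bibitem{Baier}
P.~Baier, \emph{NP-completeness of partial chirotope extendibility}, arXiv:math/0504430 (2005).

\bibitem{BSS}
H.~Bergold, M.~Scheucher, and F.~Schr\"oder, \emph{Finding hardness reductions automatically using SAT solvers}, arXiv:2402.06397 (2024).

\bibitem{Bokal}
D.~Bokal, G.~Fijav\v{z}, M.~Juvan, P.~M. Kayll, and B.~Mohar, \emph{The circular chromatic number of a digraph}, J. Graph Theory \textbf{46} (2004), 227--240.

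\bibitem{CP}
T.~M. Chan and M.~P\u{a}tra\c{s}cu, \emph{Counting inversions, offline orthogonal range counting, and related problems}, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2010, 161--173.

\bibitem{DCT}
L.~Collienne, K.~Elmes, M.~Fischer, D.~Bryant, and A.~Gavryushkin, \emph{The geometry of the space of discrete coalescent trees}, arXiv:2101.02751 (2021).

\bibitem{CG}
L.~Collienne and A.~Gavryushkin, \emph{Computing nearest neighbour interchange distances between ranked phylogenetic trees}, arXiv:2007.12307 (2020).

\bibitem{DasGupta}
B.~DasGupta, X.~He, T.~Jiang, M.~Li, J.~Tromp, and L.~Zhang, \emph{On computing the nearest neighbor interchange distance}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{55} (2000), 125--143.

\bibitem{GWM}
A.~Gavryushkin, C.~Whidden, and F.~A. Matsen IV, \emph{The combinatorics of discrete time-trees: theory and open problems}, J. Math. Biol. \textbf{76} (2018), 1101--1121.

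\bibitem{Herscovici}
D.~S. Herscovici, \emph{Minimal paths between maximal chains in finite rank semimodular lattices}, J. Algebraic Combin. \textbf{7} (1998), 17--37.

\bibitem{Knuth}
D.~E. Knuth, \emph{Axioms and Hulls}, Lecture Notes in Computer Science 606, Springer, 1992.

\bibitem{LTZ}
M.~Li, J.~Tromp, and L.~Zhang, \emph{On the nearest neighbour interchange distance between evolutionary trees}, J. Theoret. Biol. \textbf{182} (1996), 463--467.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983), 362--391.

\bibitem{STT}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston, \emph{Short encodings of evolving structures}, SIAM J. Discrete Math. \textbf{5} (1992), 428--450.

\end{thebibliography}

\end{document}
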